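\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pd}{\mathcal{P}}
\newcommand{\Opt}{\mathtt{Opt}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\nbr}{\mathit{nbr}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hlp}[1]{\langle #1\rangle}

\begin{document}
\title{Almost polynomial hardness for domination with propagation in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the power dominating set (PDS) problem we choose as few nodes of a
graph as possible so that every node becomes observed. A chosen node
observes itself and its neighbors, and an observed node with a single
unobserved neighbor observes that neighbor. Aazami and Stilp gave an
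$O(\sqrt n)$-approximation algorithm for planar graphs and asked
whether a polynomial time approximation scheme exists. We show that it
is $\mathsf{NP}$-hard to approximate PDS on planar graphs within
$n^{c/\log\log n}$, for a constant $c>0$. Under the Exponential Time
Hypothesis, no polynomial time algorithm achieves a guarantee of
$n^{o(1)}$, so only the exponent in the $O(\sqrt n)$ guarantee can be
improved. We also show that PDS on planar graphs is $W[2]$-hard when
parameterized by the solution size. The main step is a gap preserving
reduction to planar PDS from the minimum satisfying assignment problem
for arbitrary monotone formulas.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph on $n$ nodes and let
$S\subseteq V$. The set $\pd_S$ of nodes \emph{power dominated} by $S$
is the smallest set that is closed under two rules.
\begin{itemize}
\item[(Rule 1)] Every node of $S$, and every neighbor of such a node,
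belongs to $\pd_S$.
\item[(Rule 2)] If a node belongs to $\pd_S$, and so do all of its
neighbors with at most one exception, then all of its neighbors belong
to $\pd_S$.
\end{itemize}
The \textsc{Power Dominating Set} (PDS) problem asks for a smallest $S$
with $\pd_S=V$. We write $\Opt(G)$ for the size of such a set, and
\textsc{Planar PDS} for the restriction of the problem to planar
graphs. PDS models the placement of measurement units in an electric
network \cite{BMBA,HHHH}, where Rule~2 expresses Kirchhoff's law.

With Rule~1 alone we get the \textsc{Dominating Set} problem, which
becomes much easier on planar graphs. There it has a polynomial time
approximation scheme (PTAS) \cite{Baker} and is fixed-parameter
tractable \cite{ABFKN}. Does planarity still help when Rule~2 is added?
Aazami and Stilp \cite{AS} singled out the existence of a PTAS for
\textsc{Planar PDS} as a major open question.

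We answer this question in the negative, and show that no guarantee
much smaller than a polynomial is possible. The reason is that Rule~2
allows a limited kind of crossing. A signal can travel from left to
right through a node $v$. Once it has passed, Rule~2 applied at $v$ can
carry a second signal from bottom to top. Such a crossing works only if
the two signals come in a known order, and only if some nearby nodes
have already been power dominated. We show that it nevertheless
suffices to simulate every monotone formula, up to a constant factor in
the objective value.

\subsection{Previous literature}

Haynes et al.\ \cite{HHHH} proved that PDS is $\mathsf{NP}$-hard and
solved it on trees. Linear time algorithms for graphs of bounded
tree-width are due to Kneis et al.\ \cite{KMRR} and Guo et al.\
\cite{GNR}. The $\mathsf{NP}$-hardness of \textsc{Planar PDS} was shown
in \cite{GNR} and by Brueni and Heath \cite{BH}.

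The work closest to ours is that of Aazami and Stilp \cite{AS}. For
general graphs, they ruled out a guarantee of
$2^{\log^{1-\epsilon}n}$ unless $\mathsf{NP}$ has quasi-polynomial time
algorithms, by a reduction from \textsc{MinRep}. For planar graphs,
they obtained a guarantee of $O(\sqrt n)$, and they explained why
neither Baker's method \cite{Baker} nor bidimensionality \cite{DH}
applies. We know of no later improvement of this guarantee, and of no
earlier result that excludes a PTAS for \textsc{Planar PDS}.

Burgarth et al.\ \cite{BGHSY} showed that Rule~2 can evaluate monotone
Boolean functions. Bl\"asius and G\"ottlicher \cite{BG} simulated
monotone circuits to prove that PDS is $W[P]$-complete on general
graphs; see \cite{GHN} for variants. Their gadgets contain nodes that
are observed in advance through edges to one selected node. These
edges, as well as the wires of the circuit, make the graph non-planar.

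The minimum monotone satisfying assignment (MMSA) problem was studied
by Alekhnovich et al.\ \cite{ABMP} and by Dinur and Safra \cite{DS}.
Its $\mathsf{NP}$-hardness within large factors is usually derived from
PCPs with low error. The strongest published PCP that we know for this
purpose is that of Dinur, Harsha and Kindler \cite{DHK}, which
corresponds to a factor of $n^{1/(\log\log n)^{O(1)}}$.

\subsection{Our contributions}

All of our results hold for planar graphs in which every node but one
has degree at most $7$. Logarithms are to base $2$.
\begin{itemize}
\item We prove that \textsc{Planar PDS} cannot be approximated within
$n^{c/\log\log n}$ unless $\mathsf{P}=\mathsf{NP}$
(Theorem~\ref{Thm:NP}). Compared with the bound of \cite{AS} for
general graphs, the factor is larger and the assumption is weaker.
\item Under the Exponential Time Hypothesis, we prove that no
polynomial time algorithm for \textsc{Planar PDS} has a guarantee of
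$n^{o(1)}$ (Theorem~\ref{Thm:ETH}).
\item We reduce MMSA for arbitrary monotone formulas to
\textsc{Planar PDS}, losing only a factor of $4$ in the gap
(Theorem~\ref{Thm:Transfer}). Thus every gap for \textsc{Set Covering}
or \textsc{MinRep} carries over to \textsc{Planar PDS}.
\item We prove that \textsc{Planar PDS} is $W[2]$-hard when
parameterized by the solution size (Corollary~\ref{Cor:W2}).
\end{itemize}

Section~\ref{Sec:Planar} gives an exact planar simulation of a
restricted class of formulas, which we call ordered.
Section~\ref{Sec:Order} removes the restriction.
Section~\ref{Sec:Gap} produces the gap, without using the PCP theorem.

\section{PDS in Planar Graphs}\label{Sec:Planar}

In Section~\ref{Sec:MMSA} we define ordered formulas and recall a tool
for proving lower bounds on $\Opt(G)$. Section~\ref{Sec:Red} contains
the planar construction.

\subsection{The MMSA problem and ordered formulas}\label{Sec:MMSA}

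A \emph{monotone formula} is a rooted binary tree whose inner nodes are
$\wedge$ and $\vee$ gates and whose leaves are labeled by variables
from $x_1,\dots,x_m$. A variable may label many leaves. The \emph{size}
of the formula is its number of leaves. A set $T$ of variables
\emph{satisfies} $\varphi$ if $\varphi$ is true when exactly the
variables in $T$ are true. The MMSA problem is to find a smallest
satisfying set. Its size is denoted by $\opt(\varphi)$, so
$1\le\opt(\varphi)\le m$.

We call $\varphi$ \emph{ordered} if, at each $\vee$ gate, every
variable of the left input has a smaller index than every variable of
the right input. There is no condition on the $\wedge$ gates.

A \emph{fort} of a graph is a nonempty set $F$ of nodes such that no
node outside $F$ has exactly one neighbor in $F$ \cite{BFH,Boz}. Let
$\nbr(F)$ be the set of nodes outside $F$ that have a neighbor in $F$.
The next lemma is well known. In the language of \cite{AS}, it says
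that $F\cup\nbr(F)$ is a strong region.

\begin{lemma}\label{Lem:Fort}
If $F$ is a fort and $\pd_S=V$, then $S$ contains a node of
$F\cup\nbr(F)$.
\end{lemma}
\begin{proof}
Otherwise $V\setminus F$ is closed under both rules, and so it contains
$\pd_S$.
\end{proof}

\subsection{The reduction to \textsc{Planar PDS}}\label{Sec:Red}

\begin{theorem}\label{Thm:Ordered}
Given an ordered formula $\varphi$, we can construct in polynomial time
a planar graph $G$ with $\Opt(G)=\opt(\varphi)+1$. Every node of $G$
but one has degree at most $7$.
\end{theorem}

Informally, each variable is a vertical wire, and each leaf of
$\varphi$ is a horizontal wire that reads one variable and then crosses
it. When a subformula becomes true, all horizontal wires inside it are
switched on, including those of its false parts. This lets the vertical
wires pass through to the next subformula.

The graph has a \emph{hub} $w^*$ with two pendant neighbors. Every
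other node is a \emph{signal node}, a \emph{helper} or a \emph{relay}.
We write $\hlp{a,b}$ or $\hlp{a,b,c}$ for a helper adjacent to the
listed signal nodes. A helper has exactly one further edge, its
\emph{supply edge}, whose other end is the hub or a relay. Given $S$, a
helper is \emph{fed} if both ends of its supply edge are in $\pd_S$. By
Rule~2,
\begin{quote}
if all but one of the signal nodes of a fed helper are in $\pd_S$, then
so is the last.
\end{quote}
Helpers that are adjacent to the hub are essentially the booster and
implication gadgets of \cite{BG}. A hub with pendant nodes, and the
repetition of a gadget to make choices inside it useless, are used in
\cite{AS}. The new task is to route the variables and all of the supply
edges in the plane.

\medskip\noindent{\bf The reduction:}
\begin{enumerate}
\item \emph{Intervals.} Assign to each subformula an interval of
indices that contains the indices of its variables. The root gets
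$\{1,\dots,m\}$. A $\wedge$ gate passes its interval to both inputs. A
$\vee$ gate splits its interval into a left part and a right part,
which is possible because $\varphi$ is ordered. Then replace each leaf
$x_i$ by $0\vee\dots\vee0\vee x_i\vee0\vee\dots\vee0$, with one leaf for
each index in its interval; here $0$ is the constant false. Now every
leaf is a \emph{variable leaf} or a \emph{$0$-leaf}, and its interval is
a single index, its \emph{column}.

\item \emph{Ribbons.} A \emph{ribbon with $k\ge0$ relays} has signal
nodes $q_0,\dots,q_{k+1}$ drawn on a horizontal line. Below the line it
has the helpers $\hlp{q_j,q_{j+1}}$ for $0\le j\le k$, whose supply
edges point down. Above the line it has, for each $1\le j\le k$, a
relay adjacent to $q_j$ and $q_{j+1}$. Each relay is the lower end of
one supply edge, which points up.

\item \emph{Panels.} For each subformula $\psi$, with interval $I$, we
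draw a \emph{panel} in a rectangle, without crossings. For each $i\in I$
it has a \emph{terminal} on the bottom side and a terminal on the top
side, in the order of the indices. The terminals divide each of these
two sides into $|I|+1$ \emph{gaps}. The left side and the right side
each carry one \emph{port}. Terminals and ports are signal nodes. Some
supply edges are unfinished: \emph{inlets} run from a helper to the
bottom side, and \emph{outlets} run from a relay to the top side.

The construction is recursive. Its input is $\psi$ and a prescribed
number of outlets for each gap. The numbers of inlets are part of its
output.
\begin{enumerate}
\item Let $\psi$ be a leaf, with $k_0$ outlets prescribed on the left
and $k_1$ on the right (Figure~\ref{Fig:Panels}(a)). Take signal nodes
$c_1,c_2,c_3,v,c_4,c_5$, from bottom to top. We call $c_1,\dots,c_5$
\emph{column nodes}; the terminals are $c_1$ and $c_5$. Add the edges
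$c_3v$ and $vc_4$, and the helpers
\[
\hlp{c_1,c_2},\qquad \hlp{c_2,c_3,v},\qquad \hlp{v,c_4,c_5}.
\]
If $\psi$ is a variable leaf, also add $\hlp{c_1,c_2,v}$. Attach a
ribbon with $k_0$ relays going left and a ribbon with $k_1+1$ relays
going right, both with $q_0=v$. Their far ends are the ports. The first
relay of the right ribbon supplies $\hlp{v,c_4,c_5}$. All other supply
edges are inlets or outlets.

\item Let $\psi=\psi_1\vee\psi_2$. Put the panel of $\psi_1$ to the
left of the panel of $\psi_2$, and identify the two ports that face
each other. The other two ports are the ports of $\psi$. The outlets
prescribed for the gap between the two intervals are assigned to
$\psi_1$. Every other gap belongs to just one of the two panels.

\item Let $\psi=\psi_1\wedge\psi_2$ (Figure~\ref{Fig:Panels}(b)). Build
the panel of $\psi_2$ with the prescribed outlets. Build the panel of
$\psi_1$ with as many outlets in each gap as $\psi_2$ has inlets there,
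plus one extra outlet at the far left and one at the far right.
\emph{Stack} $\psi_2$ on $\psi_1$, that is, identify the facing
terminals and join the outlets to the inlets in order; the two extra
outlets are left aside.

Do the following on the left side, and its mirror image on the right
side. Let $p_1$ and $p_2$ be the ports of $\psi_1$ and $\psi_2$ on that
side. Add signal nodes $p$ and $p'$, and the helpers
\[
\hlp{p,p'},\qquad \hlp{p,p',p_1},\qquad \hlp{p,p_1,p_2}.
\]
The first two helpers get new inlets, and the third is supplied by the
extra outlet. The node $p$ is the port of $\psi$ on that side.
\end{enumerate}

\item \emph{The graph $G$.} Stack $m$ panels for the whole formula
$\varphi$; we call them the \emph{main panels}. The highest has no
outlets, and each of the others has outlets matching the inlets of the
one above it. Their ports get no further edges. Join $w^*$ to all
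inlets of the lowest main panel, to all top terminals of the highest
main panel, and to its two pendant nodes.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,font=\small,
 sig/.style={circle,draw,fill=white,inner sep=1.7pt},
 hel/.style={rectangle,draw,fill=black,inner sep=2pt},
 rel/.style={rectangle,draw,fill=white,inner sep=2pt}]
\node[sig,label=above left:$v$] (v) at (0,0) {};
\node[sig,label=below:$c_1$] (c1) at (0,-2.6) {};
\node[sig,label=above left:$c_2$] (c2) at (0,-1.7) {};
\node[sig,label=left:$c_3$] (c3) at (0,-0.85) {};
\node[sig,label=left:$c_4$] (c4) at (0,0.9) {};
\node[sig,label=left:$c_5$] (c5) at (0,1.8) {};
\node[hel] (e) at (0.6,-2.1) {};
\node[hel] (t) at (1.0,-1.1) {};
\node[hel] (d) at (-1.6,-1.7) {};
\node[hel] (tt) at (0.8,1.0) {};
\draw (c3)--(v)--(c4) (c1)--(e)--(c2) (c2)--(t)--(c3) (t)--(v)
      (c1)--(d)--(c2) (d)--(v) (v)--(tt)--(c4) (tt)--(c5);
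\node[sig] (r1) at (2.2,0) {};
\node[sig] (r2) at (3.2,0) {};
\node[sig] (r3) at (4.2,0) {};
\node[hel] (h1) at (1.6,-0.45) {};
\node[hel] (h2) at (2.7,-0.45) {};
\node[hel] (h3) at (3.7,-0.45) {};
\node[rel] (y2) at (2.7,0.45) {};
\node[rel] (y3) at (3.7,0.45) {};
\draw (v)--(h1)--(r1)--(h2)--(r2)--(h3)--(r3)
      (r1)--(y2)--(r2)--(y3)--(r3);
\node[sig] (l1) at (-2.6,0) {};
\node[sig] (l2) at (-3.6,0) {};
\node[hel] (g1) at (-2.1,-0.45) {};
\node[hel] (g2) at (-3.1,-0.45) {};
\node[rel] (z2) at (-3.1,0.45) {};
\draw (v)--(g1)--(l1)--(g2)--(l2) (l1)--(z2)--(l2);
\draw[dashed] (e)--(0.6,-2.6) (t)--(1.0,-2.6) (d)--(-1.6,-2.6)
  (h1)--(1.6,-2.6) (h2)--(2.7,-2.6) (h3)--(3.7,-2.6)
  (g1)--(-2.1,-2.6) (g2)--(-3.1,-2.6)
  (y2)--(2.7,1.0)--(tt) (y3)--(3.7,1.8) (z2)--(-3.1,1.8);
\node at (0.3,-3.7) {(a)};
\begin{scope}[shift={(6,-2.6)}]
\draw[gray] (3.6,0) rectangle (6.4,1.6);
\draw[gray] (3.6,2.7) rectangle (6.4,4.4);
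\node at (5.3,0.8) {$\psi_1$};
\node at (5.3,3.55) {$\psi_2$};
\node[sig,label=above:$p$] (p) at (0,1.5) {};
\node[sig,label=below:$p'$] (pp) at (1.5,0.8) {};
\node[sig,label=right:$p_1$] (pa) at (3.6,1.0) {};
\node[sig,label=right:$p_2$] (pb) at (3.6,3.5) {};
\node[hel] (ea) at (0.7,0.6) {};
\node[hel] (da) at (2.4,1.2) {};
\node[hel] (ua) at (2.6,2.15) {};
\draw (p)--(ea)--(pp)--(da)--(pa) (p)--(da)
      (p)--(ua)--(pa) (ua)--(pb);
\draw[dashed] (ea)--(0.7,0) (da)--(2.4,0) (4.0,1.6)--(4.0,2.15)--(ua)
  (4.5,1.6)--(4.5,2.7) (4.9,1.6)--(4.9,2.7);
\node at (5.7,2.15) {$\cdots$};
\node at (3.2,-1.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The panel of a variable leaf with $k_0=k_1=1$. (b) The
left side of the panel of $\psi_1\wedge\psi_2$. Circles are signal
nodes, black squares are helpers, white squares are relays, and dashed
lines are supply edges.}\label{Fig:Panels}
\end{figure}

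Each step preserves a crossing-free drawing in a rectangle, as the
figure shows. The hub is placed outside the final rectangle and is
joined to points of its boundary. Hence $G$ is planar.

Let $s$ be the size of $\varphi$ after Step~1. The number of inlets of
a panel exceeds its number of outlets by at most $6$ for each leaf and
each $\wedge$ gate in it. So every ribbon has $O(ms)$ nodes, and $G$
has $O(m^2s^2)$ nodes. The nodes $v$ have degree at most $7$, the ports
have degree at most $6$, and all other nodes except $w^*$ have degree
at most $4$. The next two lemmas complete the proof of
Theorem~\ref{Thm:Ordered}.

\begin{lemma}
$\Opt(G)\le\opt(\varphi)+1$.
\end{lemma}
\begin{proof}
Let $T$ satisfy $\varphi$. Let $S$ consist of $w^*$ and the lowest
terminal of column $i$ for each $x_i\in T$. Call a panel \emph{ready}
if the helpers at its inlets are fed and its bottom terminals in the
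columns of $T$ are in $\pd_S$. Call it \emph{cleared} if
\begin{itemize}
\item[(i)] all of its nodes other than column nodes are in $\pd_S$, and
the helpers supplied by its outlets are fed; and
\item[(ii)] in each column, either all or none of its column nodes are
in $\pd_S$.
\end{itemize}
We claim that a ready panel for $\psi$ is cleared if $T$ satisfies
$\psi$ or if one of its ports is in $\pd_S$. The proof is by induction
on $\psi$.

Let $\psi$ be a leaf. If $T$ satisfies $\psi$, then $c_1\in\pd_S$, and
the helpers $\hlp{c_1,c_2}$ and $\hlp{c_1,c_2,v}$ give $v\in\pd_S$. So
under either hypothesis some signal node of the two ribbons is in
$\pd_S$. The helpers of the ribbons are fed, so all of these signal
nodes are in $\pd_S$. In each ribbon, apply Rule~2 to $q_1,\dots,q_k$
in turn. When we reach $q_j$, its only neighbor that may still be
missing is the $j$-th relay. Thus all relays are in $\pd_S$. By Rule~2
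at the relays, the helpers that they supply are fed, including
$\hlp{v,c_4,c_5}$. This proves (i). Now all neighbors of $v$ other than
$c_3$ and $c_4$ are in $\pd_S$. Applying Rule~2 at $\hlp{c_1,c_2}$, at
$\hlp{c_2,c_3,v}$, at $v$, and at $\hlp{v,c_4,c_5}$, we see for
$j=1,2,3,4$ that $c_j\in\pd_S$ if and only if $c_{j+1}\in\pd_S$. This
proves (ii).

Let $\psi=\psi_1\vee\psi_2$. Both smaller panels are ready, and one of
them is cleared by induction. Then their common port is in $\pd_S$, so
the other is cleared too.

Let $\psi=\psi_1\wedge\psi_2$. The panel of $\psi_1$ is ready. If $T$
satisfies $\psi$, then it satisfies $\psi_1$. If instead a port $p$ is
in $\pd_S$, then $\hlp{p,p'}$ and $\hlp{p,p',p_1}$ give $p_1\in\pd_S$.
In both cases the panel of $\psi_1$ is cleared. It follows that the
panel of $\psi_2$ is ready and that both helpers $\hlp{p,p_1,p_2}$ are
fed. In the first case $T$ satisfies $\psi_2$, and in the second case
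$\hlp{p,p_1,p_2}$ gives $p_2\in\pd_S$. So the panel of $\psi_2$ is
cleared. Finally, on each side, $\hlp{p,p_1,p_2}$ and $\hlp{p,p'}$ give
$p,p'\in\pd_S$. This proves the claim.

The lowest main panel is ready by Rule~1. By the claim it is cleared,
so the next main panel is ready, and so on. Hence all nodes other than
column nodes are in $\pd_S$, and each column lies entirely inside or
entirely outside $\pd_S$. The highest node of each column is adjacent
to $w^*$. Therefore $\pd_S=V$.
\end{proof}

\begin{lemma}
$\Opt(G)\ge\opt(\varphi)+1$.
\end{lemma}
\begin{proof}
Let $\pd_S=V$. The two pendant nodes form a fort, so $S$ contains one
of them or $w^*$. Let $S'$ be $S$ without these three nodes, and
suppose for a contradiction that $|S'|<\opt(\varphi)$.

Let $Z_i$ consist of the column nodes of column $i$ and their neighbors
other than $w^*$. The sets $Z_1,\dots,Z_m$ are disjoint. Hence
$T=\{x_i: S'\cap Z_i\neq\emptyset\}$ has at most $|S'|$ elements and
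does not satisfy $\varphi$. The main panels share only terminals, and
$|S'|<m$. So there is a main panel $\Pi$ none of whose non-terminal
nodes is in $S$.

We \emph{mark} some subformulas of the copy of $\varphi$ in $\Pi$, all
of them false under $T$. Mark the root. At a marked $\vee$ gate, mark
both inputs. At a marked $\wedge$ gate, mark exactly one false input.
By Step~1, every column has exactly one marked leaf. Let $F$ consist of
\begin{itemize}
\item the nodes $p$ and $p'$ on both sides of each marked $\wedge$
gate;
\item for each marked leaf, the nodes $c_3$ and $c_4$ and all signal
nodes of the two ribbons, including $v$;
\item for each marked variable leaf, all column nodes of its column
that lie below its node $c_3$, down to the bottom of $G$.
\end{itemize}
Every node of $F\cup\nbr(F)$ is a non-terminal node of $\Pi$ or lies in
a set $Z_i$ with $x_i\notin T$. So $S$ avoids $F\cup\nbr(F)$. We show
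that $F$ is a fort, which contradicts Lemma~\ref{Lem:Fort}. Note that
$F$ contains only signal nodes, and contains no neighbor of $w^*$.

Panels share a port only through $\vee$ gates, and a $\vee$ gate is
marked exactly when its inputs are. Hence a port of a panel is in $F$
if and only if that panel is marked. In particular, the signal nodes of
a ribbon are either all in $F$ or all outside $F$. So the helpers and
relays of a ribbon have $0$ or $2$ neighbors in $F$.

On either side of a $\wedge$ gate, $F\cap\{p,p',p_1,p_2\}$ is
$\emptyset$, $\{p,p',p_1\}$ or $\{p,p',p_2\}$. None of the three
helpers there has exactly one neighbor in any of these sets.

For a leaf, there are four possibilities for $F\cap\{v,c_1,\dots,c_5\}$.
The table gives the number of neighbors in $F$ of each remaining helper.
\begin{center}\small
\begin{tabular}{l|l|cccc}
leaf & nodes in $F$ & $\hlp{c_1,c_2}$ & $\hlp{c_2,c_3,v}$ &
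$\hlp{v,c_4,c_5}$ & $\hlp{c_1,c_2,v}$\\\hline
marked $0$-leaf & $v,c_3,c_4$ & 0 & 2 & 2 & absent\\
marked variable leaf & $v,c_1,\dots,c_4$ & 2 & 3 & 2 & 3\\
below a marked variable leaf & $c_1,\dots,c_5$ & 2 & 2 & 2 & 2\\
any other & none & 0 & 0 & 0 & 0
\end{tabular}
\end{center}

It remains to consider signal nodes outside $F$. The only edges between
signal nodes are the edges $c_3v$ and $vc_4$. If $v\notin F$, then both
or neither of $c_3,c_4$ are in $F$. If $c_3$ or $c_4$ is outside $F$,
then so is $v$. Hence $F$ is a fort.
\end{proof}

\begin{corollary}\label{Cor:W2}
\textsc{Planar PDS} is $W[2]$-hard when parameterized by the solution
size.
\end{corollary}
\begin{proof}
\textsc{Dominating Set} on general graphs is $W[2]$-hard \cite{DF}. The
dominating sets of a graph are the satisfying sets of a conjunction of
clauses, one for each closed neighborhood. This formula is ordered if
each clause lists its variables by increasing index. Now apply
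Theorem~\ref{Thm:Ordered}.
\end{proof}

\section{From Monotone Formulas to Ordered Formulas}\label{Sec:Order}

In this section we show that ordered formulas are as hard to
approximate as arbitrary monotone formulas.

\begin{theorem}\label{Thm:Transfer}
Given a monotone formula $\varphi$, we can construct in polynomial time
an integer $M$ and a planar graph $G$ such that
\[
\tfrac12 M\cdot\opt(\varphi)\ \le\ \Opt(G)\ \le\ 2M\cdot\opt(\varphi).
\]
Every node of $G$ but one has degree at most $7$.
\end{theorem}

\noindent{\bf The reduction:} We make many copies of the variables, and
evaluate the two inputs of a $\vee$ gate on disjoint sets of copies. A
small set of variables falsifies $\varphi$ in many copies, but these
copies may be spread unevenly. So the new formula tries several ways of
splitting the copies.
\begin{enumerate}
\item Delete the variables that do not occur in $\varphi$. A monotone
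formula of size $s$ can be converted in polynomial time into an
equivalent monotone formula of depth $O(\log s)$ \cite{Weg}. So assume
that $\varphi$ has depth $d=O(\log s)$. Write $h(g)$ for the depth of a
subformula $g$; a leaf has depth $0$.
\item Let $M=2^{3d+3}$. Create copies $x^{(1)},\dots,x^{(M)}$ of each
variable $x$. Order the new variables by their superscripts, breaking
ties arbitrarily.
\item Let $g$ be a subformula and let $J$ be an interval of $2^e$
superscripts, where $e\ge h(g)$. If $e\geq1$, let $J_0$ and $J_1$ be
the left and right halves of $J$. Define
\[
\Phi(g,J)=
\begin{cases}
\bigwedge_{j\in J}x^{(j)} & \text{if } g=x,\\[2pt]
\Phi(g_0,J)\wedge\Phi(g_1,J) & \text{if } g=g_0\wedge g_1,\\[2pt]
\bigl(\Phi(g_0,J_0)\vee\Phi(g_1,J_1)\bigr)\wedge\Phi(g,J_0)\wedge\Phi(g,J_1)
 & \text{if } g=g_0\vee g_1.
\end{cases}
\]
In the third case, omit the last two conjuncts if $e=h(g)$.
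\item Let $\Phi=\Phi(\varphi,\{1,\dots,M\})$, and let $G$ be the graph
that Theorem~\ref{Thm:Ordered} gives for $\Phi$.
\end{enumerate}
The formula $\Phi(g,J)$ uses only superscripts in $J$, so $\Phi$ is
ordered. By induction, $\Phi(g,J)$ has size at most $2^{h(g)}4^e$. Thus
$\Phi$ has size at most $2^{7d+6}=s^{O(1)}$. Since
$\Opt(G)=\opt(\Phi)+1$, the next lemma proves
Theorem~\ref{Thm:Transfer}.

\begin{lemma}
$\frac12M\cdot\opt(\varphi)\le\opt(\Phi)\le M\cdot\opt(\varphi)$.
\end{lemma}
\begin{proof}
A set $T$ of new variables defines, for each superscript $j$, a set
$T_j$ of old variables. If $T_j$ is the same satisfying set of $g$ for
all $j\in J$, then $T$ satisfies $\Phi(g,J)$, by induction. This gives
the upper bound.

For the lower bound, let $f$ be the number of $j\in J$ for which $T_j$
falsifies $g$. We claim that $T$ falsifies $\Phi(g,J)$ whenever
\[
f\ \ge\ 2^{h(g)}(3/2)^e .
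\]
We use induction on $h(g)+e$. If $g$ is a leaf, then $f\ge1$ suffices.
If $g=g_0\wedge g_1$, then one of the inputs is falsified at least
$f/2$ times, and induction applies to it.

Let $g=g_0\vee g_1$. Since $f\le2^e$ and $e\geq1$, we have $e>h(g)$, so
all three conjuncts are present. If a half $J_i$ contains at least
$2f/3$ of the $f$ superscripts, then $\Phi(g,J_i)$ is false by
induction. Otherwise each half contains more than
$f/3\ge2^{h(g)-1}(3/2)^{e-1}$ of them. For each of these superscripts,
$T_j$ falsifies both $g_0$ and $g_1$. So $\Phi(g_0,J_0)$ and
$\Phi(g_1,J_1)$ are both false. This proves the claim.

Now suppose $|T|<\frac12M\cdot\opt(\varphi)$. Then more than $M/2$ of
the sets $T_j$ are too small to satisfy $\varphi$. Since $(4/3)^3>2$,
we have $M/2\ge2^d(3/2)^{3d+3}$. By the claim, $T$ falsifies $\Phi$.
\end{proof}

\section{Hardness of Approximation}\label{Sec:Gap}

We now prove our two main results. The Exponential Time Hypothesis
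(ETH) \cite{IP} states that, for some $\sigma>0$, \textsc{3-Sat} on $N$
variables cannot be solved in time $O(2^{\sigma N})$.

\begin{theorem}\label{Thm:NP}
There is a constant $c>0$ such that \textsc{Planar PDS} cannot be
approximated within ratio $n^{c/\log\log n}$ in polynomial time, unless
$\mathsf{P}=\mathsf{NP}$.
\end{theorem}

\begin{theorem}\label{Thm:ETH}
Assume ETH. There is a constant $c>0$ such that, for every sufficiently
large constant $a$, \textsc{Planar PDS} cannot be approximated within
ratio $n^{c/\log\log a}$ in time $O(n^a)$. In particular, no polynomial
time algorithm has a guarantee of $n^{o(1)}$.
\end{theorem}

Both follow from Theorem~\ref{Thm:Transfer} and the next theorem.

\begin{theorem}\label{Thm:Formula}
Let $\theta$ be a $3$-CNF formula on $N$ variables and let
$1\le\beta\le N$ be an integer. Put $\Lambda=\log\log(4N/\beta)$ and
$t=\beta\Lambda+\log N$. In time $2^{O(t)}$ we can construct a monotone
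formula $\varphi$ and an integer $K$ such that $\opt(\varphi)\le K$ if
$\theta$ is satisfiable, and $\opt(\varphi)\ge2^{\beta-O(\Lambda)}K$
otherwise. The implied constants are absolute.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{Thm:NP} and \ref{Thm:ETH}]
Apply Theorem~\ref{Thm:Formula} and then Theorem~\ref{Thm:Transfer}. In
time $2^{O(t)}$ we obtain a planar graph with $n\le 2^{O(t)}$ nodes. The
bounds on $\Opt(G)$ in the two cases differ by a factor of
$2^{\beta-O(\Lambda)}$. For both choices of $\beta$ below, this factor
exceeds $2^{\beta/2}$ when $N$ is large.

For Theorem~\ref{Thm:NP}, take $\beta=\lceil\log N/\log\log N\rceil$.
Then $t=O(\log N)$, so the reduction runs in polynomial time. For a
small enough $c$ we have $n^{c/\log\log n}\le2^{\beta/2}$.

For Theorem~\ref{Thm:ETH}, take $\beta=\lceil N/a^2\rceil$. For large
$N$ we have $t=O(\beta\log\log a)$. Hence
$n^{c/\log\log a}\le2^{\beta/2}$ for a small constant $c$ that does not
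depend on $a$. An algorithm with this guarantee and running time
$O(n^a)$ would solve \textsc{3-Sat} in time
$2^{O(at)}=2^{O(N(\log\log a)/a)}$. For large $a$, this contradicts
ETH.
\end{proof}

\subsection{The reduction from \textsc{3-Sat}}

We encode an assignment by many short strings, and introduce one
variable for each possible value of each string. A small set of
variables then gives a short list of values for most of the strings.
The formula describes a game in which one player searches for a string
whose value is missing from its list.

The correspondence between games and monotone formulas is due to
Karchmer and Wigderson \cite{KW}. Umans \cite{Umans} used encodings
that can be decoded from lists to amplify gaps of minimization
problems. The repeated re-encoding of shorter and shorter strings
follows the pattern of PCP composition \cite{ASa,DHK}.

We need a standard property of expander codes, proved in
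Appendix~\ref{App:Code}.

\begin{lemma}\label{Lem:Code}
There are constants $\Delta$, $c_0$ and $0<\epsilon\le1/4$ for which the
following holds. For each $h\geq1$ we can construct, in time $h^{O(1)}$,
a linear encoding $\F_2^h\to\F_2^H$ with $H\le c_0h$, whose first $h$
coordinates are the message. It comes with a family of \emph{checks}.
Each check is a set of $\Delta$ coordinates, and each coordinate lies in
two checks.

For every set $B$ of at most $\epsilon H$ coordinates, the coordinates
can be given integer \emph{ranks} between $0$ and
$1+\lceil\log H\rceil$ as follows. The coordinates outside $B$ have rank
$0$. For each $i\in B$ there are a check $Q\ni i$ and a set
$Q_i\subseteq Q$ of coordinates of smaller rank than $i$, such that
$z_i=\sum_{i'\in Q_i}z_{i'}$ in every codeword $z$.
\end{lemma}

\noindent{\bf The reduction:} Let $u\in\F_2^N$ denote an assignment to
the variables of $\theta$.
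\begin{enumerate}
\item \emph{Lengths.} Let $\rho^*$ be a large absolute constant. By
adding unused variables, assume that $N>\rho^*\beta$. Put $d_0=N$ and
$\rho_j=d_j/\beta$. As long as $\rho_j>\rho^*$, define
\[
d_{j+1}=\lfloor\rho_j^{2/3}\beta\rfloor,\qquad
h_j=\lceil\sqrt{\rho_j}\,\rceil,\qquad
b_j=2\beta+2\lceil\log d_j\rceil+2,
\]
and let $H_j$ be the length of the code of Lemma~\ref{Lem:Code} for
$h=h_j$. Let $\ell\ge1$ be the first index with $\rho_\ell\le\rho^*$.
We have $b_j=O(\beta\log\rho_j)$. So, if $\rho^*$ is large enough,
\[
h_jd_{j+1}\ge d_j,\qquad H_jb_j\le d_{j+1}\le d_j,\qquad
\beta\le d_\ell\le\rho^*\beta .
\]
Since $\log\rho_{j+1}\le\frac23\log\rho_j$, we also have
$\ell=O(\Lambda)$ and $\sum_jb_j=O(t)$.

\item \emph{Hash functions.} A \emph{key} at level $j$ is an element
$r$ of the field with $2^{b_j}$ elements. For a string $z$ of $d_{j+1}$
bits, let $g_r(z)=\sum_p z[p]\,r^{p-1}$, viewed as a string of $b_j$
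bits. The map $g_r$ is $\F_2$-linear. Two distinct strings have the same
image under fewer than $d_{j+1}$ keys.

\item \emph{Records.} We build a tree of \emph{records}, with levels
$0,\dots,\ell$. A record $R$ at level $j$ holds a string $u_R$ of $d_j$
bits that depends linearly on $u$. The root holds $u$.

Let $j<\ell$. Pad $u_R$ with zeros and cut it into $h_j$ strings of
length $d_{j+1}$. Apply the code to each position separately, to get
\emph{rows} $z_1,\dots,z_{H_j}$ of length $d_{j+1}$. For each key $r$,
form the \emph{digest}
\[
y_r=\bigl(g_r(z_1),\dots,g_r(z_{H_j})\bigr),
\]
padded with zeros to length $d_{j+1}$. We call $g_r(z_i)$ its $i$-th
\emph{entry}. For every pair $(i,r)$, the record $R$ has two children,
one holding $z_i$ and one holding $y_r$.

The records at level $\ell$ are \emph{final}. Let $K=2^{O(t)}$ be their
number. The variables of $\varphi$ are $X_{R,w}$, where $R$ is a final
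record and $w\in\F_2^{d_\ell}$.

\item \emph{The game.} Two players, Alice and Bob, walk down the tree
from the root. Each move of Alice announces values for some linear
forms in $u$. Her move is legal if all of her announcements so far have
a common solution $u$, so she always has a legal move. On reaching a
record $R$ other than the root, the players have a \emph{clue}. This is
a list of linear forms in $u_R$ whose values Alice has announced. At a
record $R$ of level $j<\ell$ they play the following round.
\begin{itemize}
\item[(R1)] Bob names keys $r$ and $s$. Alice announces $g_s(y_r)$.
\item[(R2)] The players select a coordinate of $u_R$.

If $R$ is the root, Bob names a clause of $\theta$ and Alice announces
the values of its variables. If they falsify the clause, Alice
\emph{forfeits} and the game ends. Otherwise Bob selects one of these
variables.

If $R$ is not the root, Bob names a form $f$ of the clue. Starting from
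the range of all coordinates of $u_R$, the players repeat the following
until one coordinate is left. Alice announces the sum of the terms of
$f$ in the left half of the range, and Bob keeps one of the two halves.

The selected coordinate is a position $p$ of a row $z_i$ with
$i\le h_j$.
\item[(R3)] The players repeat the following $1+\lceil\log H_j\rceil$
times. Bob names a check $Q\ni i$. Alice announces $z_{i'}[p]$ for all
$i'\in Q$. Bob replaces $i$ by a member of $Q$, possibly $i$ itself.
\item[(R4)] Alice announces $g_r(z_i)$. Bob has two options. He may move
to a child holding $z_i$; the new clue consists of $z_i[p]$ and the bits
of $g_r(z_i)$. Or he may move to a child holding $y_r$ and name one bit
of its $i$-th entry; the new clue consists of that bit and the bits of
$g_s(y_r)$.
\end{itemize}
At a final record $R$, Alice announces a value $w$ for $u_R$, and the
\emph{outcome} is $X_{R,w}$. The outcome of a forfeit is the conjunction
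of all variables.

\item \emph{The formula.} In the tree of all legal plays, replace the
moves of Alice by disjunctions, the moves of Bob by conjunctions, and
the ends of plays by their outcomes. Expand the gates into binary trees.
The result is $\varphi$.
\end{enumerate}

We may assume that $\theta$ has $O(N^3)$ clauses. The round at the root
is described by $O(b_0)$ bits, and the round at level $j\ge1$ by
$O(b_{j-1})$ bits. So a play is described by $O(t)$ bits. Legality is
tested by Gaussian elimination, and the fields can be found by
exhaustive search. Hence $\varphi$ is constructed in time $2^{O(t)}$.

\subsection{Analysis of the reduction}

A set $T$ satisfies $\varphi$ if Alice can force an outcome that is true
under $T$. It falsifies $\varphi$ if Bob can force an outcome that is
false under $T$. The next two lemmas prove Theorem~\ref{Thm:Formula}.

\begin{lemma}
If $\theta$ is satisfiable, then $\opt(\varphi)\le K$.
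\end{lemma}
\begin{proof}
Let $u$ satisfy $\theta$, and let $T$ contain $X_{R,u_R}$ for each final
record $R$. If Alice answers according to $u$, then she never forfeits,
and the outcome is in $T$.
\end{proof}

\begin{lemma}
If $\theta$ is unsatisfiable, then
$\opt(\varphi)\ge2^\beta(\epsilon/2)^\ell K$.
\end{lemma}
\begin{proof}
Put $L=2^\beta$ and let $|T|<L(\epsilon/2)^\ell K$. There are at least
$LK$ variables, so the outcome of a forfeit is false under $T$. Call a
record at level $j$ \emph{light} if the final records in its subtree
have, on average, fewer than $L(\epsilon/2)^{\ell-j}$ variables in $T$.
The root is light.

\medskip\noindent{\bf Lists.} Working upward, we define for each light
record $R$ at level $j$ a list $W_R\subseteq\F_2^{d_j}$ with
$1\le|W_R|\le L$. If $R$ is final, let
$W_R=\{w:X_{R,w}\in T\}\cup\{0\}$.

Now let $j<\ell$. Less than an $\epsilon/2$ fraction of the
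$2H_j2^{b_j}$ children of $R$ fail to be light. Call a row index $i$
\emph{usable} if one of the $2^{b_j}$ children created to hold $z_i$ is
light. Call a key $r$ \emph{usable} if one of the $H_j$ children created
to hold $y_r$ is light. Then fewer than $\epsilon H_j$ row indices and
fewer than $\epsilon2^{b_j}$ keys are unusable. For each usable $i$, fix
a light child holding $z_i$, and call its list $W_i$.

The number of keys $r$ for which $g_r$ fails to be injective on some
$W_i$ is at most
\[
H_jL^2d_{j+1}\ \le\ L^2d_j^2\ \le\ 2^{b_j}/4 .
\]
So we can fix a usable key $r$ such that $g_r$ is injective on every
$W_i$. Fix a light child holding $y_r$, and call its list $Y$. By the
same count, we can fix a key $s$ such that $g_s$ is injective on $Y$.
Take the ranks and the sets $Q_i$ given by Lemma~\ref{Lem:Code}, with
$B$ the set of unusable row indices.

We decode each $y\in Y$ as follows. For a usable $i$, let $\hat z_i$ be
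the element of $W_i$ whose image under $g_r$ is the $i$-th entry of $y$,
or the zero string if there is no such element. For the unusable $i$, in
order of increasing rank, put $\hat z_i=\sum_{i'\in Q_i}\hat z_{i'}$.
Let $\dec(y)$ be the first $d_j$ bits of the concatenation
$\hat z_1\cdots\hat z_{h_j}$. Finally, put $W_R=\{\dec(y):y\in Y\}$.

\medskip\noindent{\bf Bob's strategy.} Bob maintains the following
invariant.
\begin{quote}
The current record $R$ is light. If $R$ is not the root, then no string
in $W_R$ gives the announced values to all forms of the clue.
\end{quote}
Below, statements about $u_R$ and the rows $z_i$ hold for every $u$ that
is consistent with the announcements made so far. Bob's choices depend
only on $T$ and on these announcements.

In (R1), Bob names the keys $r$ and $s$ fixed above. Let $y$ be the
element of $Y$ whose image under $g_s$ is the announced value, or any
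element of $Y$ if there is no such element. Let $w=\dec(y)\in W_R$, with
decoded rows $\hat z_i$.

In (R2), Bob reaches a coordinate where $u_R$ and $w$ differ. At the
root he names a clause that $w$ falsifies, which exists because $\theta$
is unsatisfiable. Either Alice forfeits, or she disagrees with $w$ on a
variable of that clause. At any other record, the invariant gives a form
$f$ of the clue with $f(u_R)\ne f(w)$. Bob names it, and he always keeps
a half on which the two partial sums differ. Thus (R2) ends with
$z_i[p]\ne\hat z_i[p]$.

In (R3), Bob preserves this inequality. If $i$ is usable, he stays at
$i$. Otherwise he names the check that Lemma~\ref{Lem:Code} gives for
$i$. Both $z_i[p]$ and $\hat z_i[p]$ are the sums of the corresponding
bits over $Q_i$. So some $i'\in Q_i$ has $z_{i'}[p]\ne\hat z_{i'}[p]$,
and he moves to it. The rank drops with each such move, so (R3) ends at
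a usable $i$.

In (R4) there are two cases. Suppose first that the announced value of
$g_r(z_i)$ equals the $i$-th entry of $y$. Bob moves to the fixed light
child holding $z_i$. The only string of $W_i$ that can have this image
under $g_r$ is $\hat z_i$, and it has the wrong bit at position $p$. So
the invariant holds.

Otherwise Bob moves to the fixed light child holding $y_r$, and names a
bit of the $i$-th entry on which the announced value and $y$ differ. The
only string of $Y$ that can have the announced image under $g_s$ is $y$,
and it is wrong on the named bit. Again the invariant holds.

Suppose the play reaches a final record $R$. It is not the root, since
$\ell\ge1$. Alice must announce a value $w$ for $u_R$ that agrees with
the clue. By the invariant $w\notin W_R$, so $X_{R,w}\notin T$. Hence
Bob forces a false outcome, and $T$ does not satisfy $\varphi$.
\end{proof}

\section{Conclusions}

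We showed that \textsc{Planar PDS} is at least as hard to approximate as
MMSA for arbitrary monotone formulas. It has no PTAS, and no guarantee
of $n^{c/\log\log n}$, unless $\mathsf{P}=\mathsf{NP}$. Under ETH, the
$O(\sqrt n)$ guarantee of Aazami and Stilp cannot be replaced by
$n^{o(1)}$.

We have not determined the best exponent, and the exponent in
Theorem~\ref{Thm:ETH} decreases slowly as the running time grows. By
Theorem~\ref{Thm:Transfer}, a polynomial gap for monotone formulas gives
hardness within $n^\delta$ for a fixed $\delta>0$, under the same
complexity assumption. For example, an instance of \textsc{MinRep} is a
conjunction, over the super edges, of disjunctions of pairs of
variables. So the Projection Games Conjecture \cite{Mosh} implies
$\mathsf{NP}$-hardness within such a factor. In the other direction, we
do not know whether a guarantee of $n^{1/2-\delta}$ is possible.

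Our graphs have one node of large degree, and the construction depends
on it: the hub is the source of all supply edges. It would be
interesting to know whether PDS has a PTAS on planar graphs of bounded
degree.

\appendix
\section{Expander Codes}\label{App:Code}

Here we prove Lemma~\ref{Lem:Code}. The argument is the erasure version
of the decoding analysis of Sipser and Spielman \cite{SS} and Z\'emor
\cite{Zem}.

\medskip\noindent{\bf The code:} Put $\delta=1/30$ and
$\epsilon=\delta^2/2$. For every large $\Delta$, the Gilbert--Varshamov
bound gives a binary linear code $C_0$ of length $\Delta$, dimension at
least $3\Delta/4$ and distance at least $\delta\Delta$. For a suitable
large constant $\Delta$, the construction of \cite{LPS} gives, in time
$h^{O(1)}$, a $\Delta$-regular graph on $\nu$ nodes, with
$h\le\nu=O(h)$, whose eigenvalues other than the largest have absolute
value at most $\delta\Delta/4$.

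The coordinates are the $H=\nu\Delta/2$ edges of this graph. For each
node, its $\Delta$ edges form a check. Consider the words whose
restriction to every check, taken in a fixed order, lies in $C_0$. They
form a linear space of dimension at least $H-\nu\Delta/4\ge h$. Take a
subspace of dimension $h$. After Gaussian elimination and renumbering,
its first $h$ coordinates serve as the message.

\medskip\noindent{\bf The ranks:} Give rank $0$ to the edges outside
$B$. In round $k=1,2,\dots$, let $U_k$ be the set of nodes incident with
at least $\delta\Delta$ unranked edges, and give rank $k$ to every
unranked edge that has an end outside $U_k$. The check at that end has
fewer unranked coordinates than the distance of $C_0$. Hence each of
them is a fixed linear combination of the coordinates of the check that
were ranked in earlier rounds. This defines the sets $Q_i$.

It remains to bound the number of rounds. We have
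$|U_1|\le2\epsilon H/(\delta\Delta)=\delta\nu/2$. After round $k$, every
unranked edge has both ends in $U_k$. So $U_{k+1}\subseteq U_k$, and
each node of $U_{k+1}$ has at least $\delta\Delta$ edges into $U_k$. The
expander mixing lemma \cite{HLW} gives
\[
\delta\Delta|U_{k+1}|\ \le\ \frac{\Delta|U_k||U_{k+1}|}{\nu}
+\frac{\delta\Delta}{4}\sqrt{|U_k||U_{k+1}|}.
\]
The first term on the right is at most $\delta\Delta|U_{k+1}|/2$, and
therefore $|U_{k+1}|\le|U_k|/4$. Thus $U_k$ is empty for
$k=1+\lceil\log H\rceil$, and every edge has a rank by the end of that
round. \qed

\end{document}
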